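\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\Ex}{\mathbb E}

\begin{document}

\title[Low moments of half-integral weight eigenforms]{Low moments and non-concentration of half-integral weight Hecke eigenforms}
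\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moments
\[
M_f(\beta):=\int_{\Gamma_0(4)\backslash\HH}\big(y^{k+1/2}|f(z)|^2\big)^{\beta}\,d\mu(z)
\]
of an $L^2$-normalized cusp form $f$ of weight $k+\frac12$ measure how evenly its mass is spread. For every Hecke eigenform in Kohnen's plus space we prove unconditionally that $M_f(\beta)=k^{o(1)}$ for all $0\le\beta\le1$, which is the exponent predicted by the random wave model. We also show that every weak limit of the mass is a probability measure that vanishes on all sets of Hausdorff dimension less than $2$. The main tool is a power saving over the Ramanujan bound for averages of Hecke operators acting on thin sets.
\end{abstract}

\maketitle

\section{Introduction}

The value distribution of Hecke eigenforms is a central topic in arithmetic quantum chaos. The random wave model predicts that an $L^2$-normalized eigenform of large weight or eigenvalue has size about $1$ at most points, so that each of its moments below the second has order $1$. The upper bound here is H\"older's inequality. The lower bound is the difficult direction, since one must show that the mass does not sit on a small set of unknown shape.

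The usual route to such a lower bound is an upper bound for a higher moment. In integral weight, Watson's formula turns the fourth moment into an average of $L$-functions. In this way Blomer, Khan, and Young \cite{BKY} bounded the fourth moment of a holomorphic eigenform of weight $k$ by $k^{1/3+\ve}$, and Zenz \cite{Zenz} showed that it is bounded under the generalized Riemann hypothesis (GRH). For Maass forms on the modular surface, an essentially optimal fourth moment bound was obtained by Ki \cite{Ki}.

Much less is known in half-integral weight. Let $\mu$ be the hyperbolic probability measure on $\mathcal X=\Gamma_0(4)\backslash\HH$. Let $\mathcal H_k$ be the set of cusp forms $f$ of weight $k+\frac12$ in Kohnen's plus space \cite{Kohnen} that are eigenfunctions of $T_{p^2}$ for all odd primes $p$, normalized so that
\[
d\mu_f:=|F|^2\,d\mu,\qquad F(z):=y^{k/2+1/4}f(z),
\]
is a probability measure. No analogue of Watson's formula is known for these forms, and their Fourier coefficients are multiplicative only along squares. The best lower bound for low moments that we know of comes from Steiner's estimate $\|F\|_\infty\ll k^{3/7+\ve}$ \cite{Steiner}, which gives
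\[
M_f(\beta)\gg k^{-\frac67(1-\beta)-\ve}\qquad(0\le\beta\le1).
\]
Even the conjectured bound $\|F\|_\infty\ll k^{1/4+\ve}$ would only replace $\frac67$ by $\frac12$.

The same obstacles affect the limits of $\mu_f$ as $k\to\infty$. In integral weight the mass equidistributes, by a theorem of Holowinsky and Soundararajan \cite{HS}. For $f\in\mathcal H_k$, Lester and Radziwi\l\l\ \cite{LR} proved equidistribution assuming GRH. Their theorem concerns fixed test sets, so it does not give a lower bound for $M_f(\beta)$. Without GRH, one has the Hecke operator arguments of Rudnick and Sarnak \cite{RS} and of Bourgain and Lindenstrauss \cite{BL}, which exclude concentration on special sets such as a geodesic or a narrow tube.

In this paper we determine the exponent of every moment below the second, with no unproved hypothesis and no exceptional forms.

\begin{theorem}\label{thm:moments}
For $f\in\mathcal H_k$, $0\le\beta\le1$, and $\ve>0$,
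\[
k^{-\ve}\ll_\ve M_f(\beta)\le1 .
\]
In particular $\|F\|_1\gg_\ve k^{-\ve}$. Moreover, for each $\delta>0$ there is $c>0$ such that
\[
\mu_f\big(\{|F|>k^\delta\}\big)\ll_\delta k^{-c}.
\]
\end{theorem}

\begin{theorem}\label{thm:limits}
Every weak-$*$ limit of measures $\mu_f$, with $f\in\mathcal H_k$ and $k\to\infty$, is a probability measure. It vanishes on every Borel set of Hausdorff dimension less than $2$.
\end{theorem}

\begin{rmk}
We do not prove that $M_f(\beta)\gg1$, and we do not prove that the limit in Theorem \ref{thm:limits} is $\mu$.
\end{rmk}

\noindent
Both theorems follow from a non-concentration estimate that holds at every scale and is uniform in the weight.

\begin{theorem}\label{thm:mass}
For each $\delta>0$ there is $c>0$ with the following property. Let $T\ge2$, and let $E\subset\mathcal X$ be a Borel set whose $1/T$-neighborhood has measure at most $T^{-\delta}$. Then for all $k$ and all $f\in\mathcal H_k$,
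\[
\mu_f(E)\ll_\delta T^{-c}.
\]
\end{theorem}

The Hecke relations bound $|F|$ by a sum of its values at Hecke neighbors. A small set carrying much of the mass therefore leads to a small set on which the Ramanujan bound for Hecke operators is essentially attained. The Ramanujan bound itself cannot exclude this. The difficulty is of the same kind as Kahale's barrier \cite{Kahale} for vertex expansion in Ramanujan graphs.

To get past it we use the fact that Hecke correspondences at different primes commute, in the spirit of Pl\"unnecke's commutative graphs \cite{Plunnecke}. A nearly extremal set produces many commuting squares. Gluing squares into long ladders produces large sets of integer matrices that fail to mix modulo $q^2$ or $q^4$ for many primes $q$. By the method of Bourgain and Gamburd \cite{BG}, such matrices must be essentially triangular. This forces the original set to fill a substantial part of some closed horocycle. Concentration on closed horocycles is then excluded by a separate argument.

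Section \ref{sec:expansion} contains the spectral estimates we need. In Section \ref{sec:thin} we improve the Ramanujan bound on thin sets, and in Section \ref{sec:mass} we prove the three theorems above. We close this section with the notation used throughout.

Let $Y$ be the space of unimodular lattices in $\R^2$, and write $|E|$ for the invariant probability measure of a Borel set $E\subset Y$. Any lattice is regarded as a point of $Y$ after rescaling. The map $z\mapsto\Z+\Z z$ identifies functions on $\SL_2(\Z)\backslash\HH$ with rotation invariant functions on $Y$. Put $\hgt(x)=\max_{0\ne\xi\in x}|\xi|^{-2}$. A primitive vector $\xi\in x$ determines the \emph{closed horocycle} $t\mapsto u_tx$, where
\[
u_tv=v+t\,\frac{\det(\xi,v)}{|\xi|^2}\,\xi .
\]
It has period $|\xi|^2$, and we call $|\xi|^{-2}$ its height.

Given a large number $T$, define, with the operator norm,
\[
\Omega_j=\{\omega\in\SL_2(\R):\|\omega-I\|<j/T\},\qquad\Omega=\Omega_1,\qquad s(E)=|\Omega E|.
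\]
Each $\Omega_j$ is open, is stable under inversion and under conjugation by rotations, and has Haar measure $\asymp_jT^{-3}$. The map $\omega\mapsto\omega x$ is injective on $\Omega$ when $\hgt(x)/T$ is sufficiently small. Each of $\Omega_j$ and $\Omega$ is covered by $O_j(1)$ left translates of the other, so $|\Omega_jE|\asymp_js(E)$. We write $\phi_{[j]}(x)$ for the quadratic mean of $|\phi(\omega x)|$ over $\omega\in\Omega_j$. Then
\begin{equation}\label{eqn:local}
\|\phi_{[j]}\|_2=\|\phi\|_2,\qquad\phi_{[1]}(x)\ll\phi_{[3]}(\omega x)\quad(\omega\in\Omega).
\end{equation}
Let $\dens(E)$ be the supremum, over all closed horocycles, of the proportion of the horocycle that lies in $\Omega E$. Long closed horocycles equidistribute \cite{Sarnak}, so $s(E)\le\dens(E)$.

Let $\cS_n(x)\cong\PP^1(x/nx)$ be the set of sublattices of $x$ with cyclic quotient of order $n$. It has at least $n$ elements. The pairs $(x,x')$ with $x'\in\cS_n(x)$ form a homogeneous space for $\SL_2(\R)$. Hence any equivariant bijection of this space, such as $(x,x')\mapsto(x',nx)$, preserves its probability measure. Finally, let $\nu\in\{2,4\}$, let $\cP$ be the set of primes in $(X,2X]$, and put
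\[
r=\#\cP,\qquad N_p(x)=\cS_{p^\nu}(x),\qquad\rho=X^{-\nu/2}\log X,
\]
\[
A_p\phi(x)=\Ex_{\ell\in N_p(x)}\phi(\ell),\qquad A=\Ex_{p\in\cP}A_p .
\]
Here $\Ex$ denotes an average. The operators $A_p$ are self-adjoint and commute with $\SL_2(\R)$.

\section{Spectral Estimates}\label{sec:expansion}

In this section and the next we fix an integer $L\ge1$, and we assume that $X$ is large in terms of $L$ and that $X\le T\le X^L$. Implied constants may depend on $L$. We put $b=1000L$.

\subsection{Hecke operators on small sets}
We first show that the Ramanujan bound holds on average for functions of small support.

\begin{lemma}\label{lem:ram}
If $\phi\in L^2(Y)$ is supported on a set $S$ with $s(S)\le X^{-4}$, then
\[
\|A\phi\|_2^2\le\Ex_{p\in\cP}\|A_p\phi\|_2^2\le\rho^2\|\phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
The first inequality is convexity. For the second we may take $\phi\ge0$. Minkowski's inequality gives $(A_p\phi)_{[1]}\le A_p(\phi_{[1]})$. Let $\psi$ be the convolution of $\phi_{[3]}$ with a smooth probability density on $\Omega$ whose second derivatives have $L^1$ norm $O(T^2)$. By \eqref{eqn:local} we have $\phi_{[1]}\ll\psi$, and so $\|A_p\phi\|_2\ll\|A_p\psi\|_2$. If $\Delta$ is the Casimir operator, then
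\[
\|\psi\|_2\le\|\phi\|_2,\qquad\|\Delta\psi\|_2\ll T^2\|\phi\|_2,\qquad\int_Y\psi\le|\Omega_3S|^{1/2}\|\phi\|_2\ll X^{-2}\|\phi\|_2 .
\]

Consider a nontrivial automorphic representation in the spectral decomposition of $L^2(Y)$, with Casimir eigenvalue $\Lambda$ and normalized Hecke eigenvalues $\lambda(n)$. By the Hecke relations, $A_p$ acts on it by a scalar of size $O(p^{-\nu/2}(1+|\lambda(p^4)|))$. We claim that
\begin{equation}\label{eqn:RS}
\Ex_{p\in\cP}|\lambda(p^4)|^2\ll\log\big(X(2+|\Lambda|)\big).
\end{equation}
For Eisenstein series, and for holomorphic forms by Deligne's theorem, we have $|\lambda(p^4)|\le5$. For a Maass cusp form of level one, the symmetric fourth power $\Pi$ is automorphic and cuspidal \cite{Kim,KS}. The Dirichlet series $-\frac{L'}{L}(s,\Pi\times\wt\Pi)$ has non-negative coefficients, equal to $|\lambda(p^4)|^2\log p$ at primes. By the Hadamard factorization, its value at $s=1+1/\log X$ is at most $\log X+O(\log(2+|\Lambda|))$; see \cite{ST}. Keeping only the terms with $p\in\cP$ gives \eqref{eqn:RS}.

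The right side of \eqref{eqn:RS} is $\ll\log X+\Lambda^2T^{-4}$. The spectral theorem now shows that $\Ex_p\|A_p\psi\|_2^2\ll X^{-\nu}(\log X)\|\phi\|_2^2$, which suffices for large $X$.
\end{proof}

\subsection{Mixing modulo prime powers}
The next lemma is the argument of Bourgain and Gamburd \cite{BG}, carried out for a prime power modulus; compare \cite{BV}.

\begin{lemma}\label{lem:BG}
Let $q$ be a large prime, and let $\sigma$ be a symmetric probability measure on $G=\SL_2(\Z/q^\nu\Z)$. Suppose that the reduction of $\sigma$ modulo $q$ gives mass at most $q^{-1/11}$ to each coset of each proper subgroup of $\SL_2(\F_q)$. Then $\|\pi(\sigma)\|\le q^{-2c_0}$ for every nontrivial irreducible unitary representation $\pi$ of $G$, where $c_0>0$ is absolute.
\end{lemma}

\begin{proof}
Let $K=q^\ve$, where $\ve>0$ is a small absolute constant. Suppose that a convolution power $\sigma'$ of $\sigma$ satisfies $\|\sigma'*\sigma'\|_2\ge K^{-1}\|\sigma'\|_2$, where norms are taken with respect to counting measure. The weighted Balog--Szemer\'edi--Gowers theorem \cite[\S1.4]{Tao} gives a $K^{O(1)}$-approximate subgroup $H$ and an element $g\in G$ such that
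\[
\#H\le K^{O(1)}\|\sigma'\|_2^{-2},\qquad\sigma'(gH)\ge K^{-O(1)} .
\]
The measure $\sigma'$ inherits the hypothesis on cosets. So the reduction $\overline H$ generates $\SL_2(\F_q)$ and has at least $q^{1/11}K^{-O(1)}$ elements. Helfgott's theorem \cite{Helfgott}, in the form \cite[Theorem 1.2]{Kowalski}, says that either $\overline H^3=\SL_2(\F_q)$ or $\#\overline H^3\ge(\#\overline H)^{1+1/3024}$. For small $\ve$ the first alternative must hold.

We deduce that $H^{O(1)}=G$. Any lift $I+N$ of a nontrivial unipotent element satisfies $(I+N)^q\equiv I+qN\not\equiv I\pmod{q^2}$. Thus a section $\SL_2(\F_q)\to H^3$ is not a homomorphism modulo $q^2$. It follows that $H^9$ contains an element congruent to $I+qZ$ modulo $q^2$, with $0\ne Z\in\mathfrak{sl}_2(\F_q)$. After conjugating by an element of $H^3$, we may assume that the lower left entry $z_{21}$ of $Z$ is nonzero. For $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ we have
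\[
\operatorname{Ad}(I+te)Z+\operatorname{Ad}(I-te)Z-2Z=-2z_{21}t^2e .
\]
Every element of $\F_q$ is a sum of two squares, and three conjugates of $e$ span $\mathfrak{sl}_2(\F_q)$. Hence a bounded power of $H$ contains every class $I+qZ'$ modulo $q^2$ with $Z'\in\mathfrak{sl}_2(\F_q)$. The commutator of $I+qZ'$ and $I+q^iZ''$ is $I+q^{i+1}[Z',Z'']$ modulo $q^{i+2}$, and each element of $\mathfrak{sl}_2(\F_q)$ is a sum of three brackets. Induction on $i$ now gives $H^{O(1)}=G$.

Therefore $\#G\le K^{O(1)}\#H$, and for small $\ve$ we obtain
\begin{equation}\label{eqn:flat}
\|\sigma'\|_2^2\le q^{1/2}/\#G .
\end{equation}
Until \eqref{eqn:flat} holds, then, each passage from $\sigma'$ to $\sigma'*\sigma'$ divides the norm by at least $q^\ve$. So \eqref{eqn:flat} holds for $\sigma'=\sigma^{*m}$ with some $m=O(1)$.

Finally, the conjugates of $I+e$ generate $G$, so $\pi(I+e)$ has an eigenvalue $\zeta\ne1$. It then has the eigenvalue $\zeta^{t^2}$ for every unit $t$, whence $\dim\pi\ge(q-1)/2$. Since $\pi(\sigma)$ is self-adjoint, Plancherel's formula gives
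\[
\|\pi(\sigma)\|^{2m}\le\frac{\#G}{\dim\pi}\|\sigma^{*m}\|_2^2\ll q^{-1/2}.\qedhere
\]
\end{proof}

We apply this to large sets of integer matrices. Triangular families are excluded in part (a) below and are handled by part (b).

\begin{lemma}\label{lem:matrices}
Let $n=(p_1\cdots p_b)^\nu$, where $p_1,\dots,p_b\in\cP$ are distinct.
\begin{enumerate}
\item[(a)] Let $\Gamma$ be a set of at least $\sqrt n\,T^{-4}$ integer $2\times2$ matrices of determinant $n$, with entries $O(T\sqrt n)$. Suppose that for each primitive $\eta\in\Z^2$ and each $v\in\Z^2$, fewer than $\sqrt n\,T^{-6}$ of them satisfy $\gamma\eta=v$. Then for all but $O(X^{3/10})$ primes $q\in\cP$, the operator $\Ex_{\gamma\in\Gamma}\gamma$ has norm at most $X^{-c_0}$ on functions of mean zero on $\PP^1(\Z/q^\nu\Z)$.
\item[(b)] Let $J$ be a set of at least $\sqrt n\,T^{-6}$ integers in an interval of length $\sqrt n$. Then for all but $O(X^{3/10})$ primes $q\in\cP$,
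\[
\max_{h\not\equiv0\ (\mathrm{mod}\ q^\nu)}\Big|\Ex_{j\in J}e^{2\pi ihj/q^\nu}\Big|\le X^{-1/10}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\sqrt n\ge T^{1000}$, that $n\le X^{O(1)}$, and that $n$ has $O(1)$ divisors. We discard the primes $q\mid n$.

(a) Choose $\gamma_1,\gamma_2,\gamma_3\in\Gamma$ independently and uniformly. Let $D$ be their Gram determinant for the integral bilinear form attached to the quadratic form $\det$. We first show that $D=0$ with probability $O(T^{-2})$.

If $\xi,\eta$ are primitive and $\gamma\eta=a\xi$, then $a\mid n$. So each rational hyperplane
\[
W_{\xi,\eta}=\{\gamma:\gamma\eta\in\Q\xi\}
\]
contains a proportion $O(T^{-2})$ of $\Gamma$. These are exactly the rational hyperplanes with an isotropic normal vector. We may assume that $\gamma_1\ne\pm\gamma_2$, so that $\gamma_1,\gamma_2$ span a rational plane $W$.

Suppose that $D=0$ and $\gamma_3\notin W$. Then the three matrices span some $W_{\xi,\eta}$, whose normal lies in $W^\perp$. The plane $W^\perp$ is not totally isotropic, since otherwise it would equal $W$, and $\det\gamma_1\ne0$. So it contains at most two isotropic lines, and this case has probability $O(T^{-2})$.

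Now suppose that $\gamma_3\in W$. If $W$ contains a nonzero singular matrix, then $W$ lies in some $W_{\xi,\eta}$, and the probability is again $O(T^{-2})$. Otherwise the equation $\det=n$ cuts out an ellipse or a hyperbola in $W\otimes\R$. Project this plane isomorphically onto two of the matrix entries. By Jarn\'ik's theorem \cite{Jarnik}, a strictly convex arc of length $R\ge1$ contains $O(R^{2/3})$ integer points. This leaves $O((T\sqrt n)^{2/3})=O(T^{-2}\#\Gamma)$ choices for $\gamma_3$.

Call $q$ bad if some coset in $\mathrm{GL}_2(\F_q)$ of a proper subgroup of $\SL_2(\F_q)$ contains the reductions of more than $X^{-1/10}\#\Gamma$ elements of $\Gamma$. By Dickson's classification, such a subgroup has a subgroup of index at most $60$ that fixes a point of $\PP^1(\overline\F_q)$. A coset of the smaller subgroup lies in a hyperplane over $\overline\F_q$ on which $\det$ is degenerate. Thus for bad $q$, the event that $q\mid D$ and $D\ne0$ has probability $\gg X^{-3/10}$. Since $|D|\le X^{O(1)}$, a nonzero $D$ has $O(1)$ prime factors in $\cP$. So there are $O(X^{3/10})$ bad primes. For the other primes, apply Lemma \ref{lem:BG} to the law of $\gamma_1^{-1}\gamma_2$ modulo $q^\nu$.

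(b) Suppose that the bound fails for $R\ge1$ primes $q$, at frequencies $h_q$. Take $m=60L$. For suitable numbers $\epsilon_q$ of modulus one, H\"older's inequality gives
\[
(RX^{-1/10})^{2m}\ll T^6\,\Ex_j\Big|\sum_q\epsilon_qe^{2\pi ih_qj/q^\nu}\Big|^{2m},
\]
where $j$ runs over the whole interval. Expand the power. A term has integral frequency only if each prime in it occurs at least twice, and there are $O(R^m)$ such terms. The other terms contribute $O(X^{2m(\nu+1)}/\sqrt n)=O(1)$. Hence $R\ll X^{1/5}T^{6/m}\le X^{3/10}$.
\end{proof}

\section{Thin Sets}\label{sec:thin}

This section is devoted to the following improvement of Lemma \ref{lem:ram}.

\begin{theorem}\label{thm:thin}
There is $c=c(L)>0$ such that if $\dens(E)\le X^{-100}$, then
\[
\|A\one_E\|_2\le X^{-\nu/2-c}s(E)^{1/2}.
\]
\end{theorem}

\begin{rmk}
Small measure alone is not enough. When $\nu=2$, the points $z+j/p$ with $0<j<p$ are neighbors of $z$. So a narrow neighborhood $E$ of a closed horocycle satisfies $A\one_E\gg X^{-1}\one_E$.
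\end{rmk}

Call a set $E$ \emph{thin} if $\dens(E)\le X^{-80}$. For any set $E$, every positive value of $A\one_E$ is at least $X^{-6}$, and $A\one_E(x)\le A\one_{\Omega E}(\omega x)$ for $\omega\in\Omega$. Also, the mean of $A\phi$ on a closed horocycle is an average of means of $\phi$ on closed horocycles. Therefore
\begin{equation}\label{eqn:neighbors}
|\{A\one_E>0\}|\le X^6|E|,\qquad\dens(\{A\one_E>0\})\le X^6\dens(E).
\end{equation}
If $E$ is thin, then Lemma \ref{lem:ram} applied to $\one_{\Omega E}$ gives
\begin{equation}\label{eqn:weak}
t^2s(\{A\one_E\ge t\})\le\rho^2s(E)\qquad(t>0).
\end{equation}
We say that $t>0$ is \emph{$K$-rich} for a nonempty set $E$ if this is nearly sharp, in the sense that
\[
t^2|\{A\one_E\ge t\}|\ge K^{-1}\rho^2s(E).
\]

We count commuting squares by
\[
Q(E_1,E_2,E_3,E_4)=\frac1{r^2}\sum_{\substack{p,q\in\cP\\p\ne q}}\int_Y\Ex_{\substack{\ell\in N_p(x)\\m\in N_q(x)}}\one_{E_1}(x)\one_{E_2}(\ell)\one_{E_3}(\ell\cap m)\one_{E_4}(m)\,dx .
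\]
This count is invariant under all symmetries of the square. Indeed, we may interchange $p$ and $q$, or apply the measure preserving map $(x,\ell,m)\mapsto(\ell,p^\nu x,\ell\cap m)$. Theorem \ref{thm:thin} rests on two propositions.

\begin{prop}\label{prop:squares}
There is $c_1=c_1(L)\in(0,1]$ such that all thin sets $E_1,\dots,E_4$ satisfy
\[
Q(E_1,E_2,E_3,E_4)\le X^{-c_1}\rho^2\prod_{i=1}^4s(E_i)^{1/4}.
\]
\end{prop}

\begin{prop}\label{prop:swap}
Let $\log X\le K\le X^{1/2}$, and let $E_1,E_2,E_3$ be nonempty sets with $\dens(E_i)\le X^{-86}$. Suppose that
\[
\int_{E_2}A\one_{E_1}\cdot A\one_{E_3}\ge K^{-1}\rho^2\big(s(E_1)s(E_3)\big)^{1/2}.
\]
Then there is a number $t$ that is $K^9$-rich for $E_1$ and satisfies
\[
t^2\le X^{-4c_1}K^{16}\rho^2s(E_2)/s(E_3).
\]
\end{prop}

\noindent
We postpone their proofs and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
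We may assume that $E$ is nonempty. Suppose that $t_0$ is $K$-rich for $E$, where $\log X\le K\le X^{c_1/200}$. We will find $t\le X^{-c_1}t_0$ that is $K^{171}$-rich for $E$. By \eqref{eqn:neighbors}, all sets below have density at most $X^{-88}$.

Let $E'=\{A\one_E\ge t_0\}$. Then $s(E')\le\rho^2s(E)/t_0^2\le K|E'|$ by \eqref{eqn:weak}. Since $\int_EA\one_{E'}\ge t_0|E'|$, the Cauchy--Schwarz inequality gives
\[
\int_E(A\one_{E'})^2\ge\frac{t_0^2|E'|^2}{s(E)}\ge K^{-2}\rho^2s(E').
\]
Apply Proposition \ref{prop:swap} to $(E',E,E')$ with $K^2$ in place of $K$. We obtain $t_1$, which is $K^{18}$-rich for $E'$, with
\[
t_1^2\le K^{32}\rho^2s(E)/s(E')\le K^{33}t_0^2 .
\]
Let $E''=\{A\one_{E'}\ge t_1\}$, so that $s(E'')\le\rho^2s(E')/t_1^2\le K^{18}|E''|$. Then
\[
\Big(\int_{E'}A\one_E\cdot A\one_{E''}\Big)^2\ge t_0^2t_1^2|E''|^2\ge K^{-36}t_0^2\rho^2s(E')s(E'')\ge K^{-37}\rho^4s(E)s(E'').
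\]
Apply Proposition \ref{prop:swap} to $(E,E',E'')$ with $K^{19}$ in place of $K$. We obtain $t$, which is $K^{171}$-rich for $E$, with
\[
t^2\le X^{-4c_1}K^{304}\rho^2s(E')/s(E'')\le X^{-4c_1}K^{355}t_0^2\le X^{-2c_1}t_0^2,
\]
as required.

Now let $j=\lceil6/c_1\rceil$ and $K_0=X^{171^{-j}c_1/200}$. Suppose that some $t_0$ is $K_0$-rich for $E$. Then $t_0\le1$, and $j$ iterations give a number $t\le X^{-6}$ that is $X$-rich for $E$. But \eqref{eqn:neighbors} shows that an $X$-rich number has $t^2\ge\rho^2X^{-7}\ge X^{-11}$. This is a contradiction, so no number is $K_0$-rich for $E$. Summing over the $O(\log X)$ dyadic ranges of $A\one_E$ gives $\|A\one_E\|_2^2\ll K_0^{-1}(\log X)\rho^2s(E)$, and the theorem follows.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:swap}}
Write $s_i=s(E_i)$, and expand both copies of $A$ in the hypothesis. By Lemma \ref{lem:ram}, the terms with equal primes contribute at most $r^{-1}\rho^2(s_1s_3)^{1/2}$. The other terms sum to $Q(E_1,E_2,E_3,Y)$. At the fourth vertex of any square counted here, both $A\one_{E_1}$ and $A\one_{E_3}$ lie in $[X^{-6},1]$. Dividing into $O(\log^2X)$ dyadic classes, we find $t,t'>0$ such that the set
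\[
E_4=\{t\le A\one_{E_1}<2t\}\cap\{t'\le A\one_{E_3}<2t'\}
\]
satisfies
\begin{equation}\label{eqn:many}
K^{-4}\rho^2(s_1s_3)^{1/2}\le Q(E_1,E_2,E_3,E_4)\le\int_{E_4}A\one_{E_1}\cdot A\one_{E_3}\le4tt'|E_4| .
\end{equation}
By \eqref{eqn:weak} we have $t'^2|E_4|\le\rho^2s_3$. Hence $t^2|E_4|\ge\rho^2s_1/(16K^8)$, so $t$ is $K^9$-rich for $E_1$.

The set $E_4$ is thin by \eqref{eqn:neighbors}. Comparing \eqref{eqn:many} with Proposition \ref{prop:squares} gives $s_2s_4\ge X^{4c_1}K^{-16}s_1s_3$. Since $t^2s_4\le\rho^2s_1$ by \eqref{eqn:weak}, the bound for $t$ follows. \qed

\subsection*{Proof of Proposition \ref{prop:squares}}
By symmetry we may assume that $s(E_4)\le s(E_1)$. Write
\[
E=E_1,\qquad E'=E_4,\qquad S=E_1\cup E_2,\qquad\Theta=\rho\big(s(E)s(E')\big)^{1/2}.
\]
Every closed horocycle through a point of $E$ stays in $\Omega E$ for time $1/T$. Since $E$ is thin, this forces
\begin{equation}\label{eqn:height}
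\hgt(x)\le TX^{-80}\qquad(x\in E).
\end{equation}

\medskip\noindent\emph{Step 1: from squares to ladders.}
Let $\wt Y$ be the probability space of triples $(x,q,m)$ with $x\in Y$, $q\in\cP$, and $m\in N_q(x)$. Put $B=\one_SA\one_S$, and define self-adjoint operators on $L^2(\wt Y)$ by
\[
\wt B_pW(x,q,m)=\one_{p\ne q}\one_S(x)\Ex_{\ell\in N_p(x)}\one_S(\ell)W(\ell,q,\ell\cap m),\qquad\wt B=\Ex_{p\in\cP}\wt B_p .
\]
For $p\ne q$, the map $m\mapsto\ell\cap m$ is a bijection $N_q(x)\to N_q(\ell)$. So Minkowski's inequality in the variables $(q,m)$ and Lemma \ref{lem:ram} give
\begin{equation}\label{eqn:lift}
\Ex_p\|\wt B_pW\|_2^2\le\rho^2\|W\|_2^2,\qquad\|\wt B\|\le\rho,\qquad\|B\|\le\rho .
\end{equation}

Let $U=\one_E(x)\one_{E'}(m)$ and $U'=\one_{E_2}(x)\one_{E_3}(m)$. Then $Q(E_1,E_2,E_3,E_4)=\langle\wt BU,U'\rangle$. By Lemma \ref{lem:ram}, we have $\|U\|_2^2\le\Theta$ and $\|U'\|_2^2\le\rho(s(E_2)s(E_3))^{1/2}$. Since $b$ is even, Jensen's inequality for the spectral measure of $U$ gives
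\[
\|\wt BU\|_2^b\le\|U\|_2^{b-2}\langle\wt B^bU,U\rangle .
\]
It is therefore enough to prove that, for some $c>0$,
\begin{equation}\label{eqn:ladder}
\langle\wt B^bU,U\rangle\ll X^{-c}\rho^b\Theta .
\end{equation}

Expand the left side as an average of non-negative terms over $(p_1,\dots,p_b)\in\cP^b$. For $i<j$, the terms with $p_i=p_j$ contribute
\[
\frac1r\Ex_p\big\langle\wt B^{j-i-1}\wt B_p\wt B^{b-j}U,\ \wt B_p\wt B^{i-1}U\big\rangle\le\frac{\rho^b\Theta}r
\]
by \eqref{eqn:lift}. So we may assume that the $p_i$ are distinct, and we put $n=(p_1\cdots p_b)^\nu$. A path from $x$ with these steps is determined by its endpoint $x'\in\cS_n(x)$. Call $x'$ \emph{allowed} if $x'\in E$ and the whole path lies in $S$. The term indexed by $(p_1,\dots,p_b)$ is
\begin{equation}\label{eqn:term}
\int_E\frac1{\#\cS_n(x)}\sum_{x'\text{ allowed}}R(x,x')\,dx,
\end{equation}
where
\[
R(x,x')=\frac1r\sum_{\substack{q\in\cP\\q\nmid n}}\Ex_{m\in N_q(x)}\one_{E'}(m)\one_{E'}(m\cap x').
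\]

\medskip\noindent\emph{Step 2: weights and heavy vectors.}
Define
\[
\alpha_q=\one_E\cdot A_q\one_{\Omega E'},\qquad w=\Big(\Ex_{q\in\cP}\alpha_q^2\Big)^{1/4}.
\]
Lemma \ref{lem:ram} and the assumption $s(E')\le s(E)$ give
\begin{equation}\label{eqn:w}
\Ex_q\|\alpha_q\|_2^2\le\rho^2s(E')\le\rho\Theta,\qquad\|w\|_2^2\le|E|^{1/2}\Big(\Ex_q\|\alpha_q\|_2^2\Big)^{1/2}\le\Theta .
\end{equation}
For any $\cP'\subset\cP$, H\"older's inequality gives
\begin{equation}\label{eqn:few}
\frac1r\sum_{q\in\cP'}\big(\alpha_q(x)\alpha_q(x')\big)^{1/2}\le\Big(\frac{\#\cP'}r\Big)^{1/2}w(x)w(x').
\end{equation}

Let $\xi$ be a primitive vector of $x\in E$. We say that $m\in N_q(x)$ is \emph{near} $\xi$ if $m+qx=\Z\xi+qx$, and we set
\[
\sigma_x(\xi)=\Ex_{q\in\cP}\Ex_{m\in N_q(x)}\one_{\Omega E'}(m)\one_{m\text{ near }\xi}\le w(x)^2 .
\]
Call $\xi$ \emph{heavy} if $\sigma_x(\xi)>X^{-1/8}w(x)^2$ and $|\xi|\le T^6$, the length being measured after rescaling the lattice to be unimodular.

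Up to sign, $x$ has at most $2X^{1/8}$ heavy vectors. Otherwise choose $h=\lceil2X^{1/8}\rceil$ of them, distinct up to sign. Their pairwise determinants are nonzero integers of size at most $T^{12}$. So they span distinct lines modulo $q$ for all but $O(h^2)$ primes $q\in\cP$. By \eqref{eqn:few}, their values of $\sigma_x$ sum to at most $(1+O(h^2r^{-1/2}))w(x)^2$. This is less than $2w(x)^2$, a contradiction.

Let $Z_a$ be the set of pairs $(x,x')$ with $x,x'\in E$ and $x'\in\cS_n(x)$ for which $x$ has a heavy vector $\xi$ such that $a\xi$ is a heavy primitive vector of $x'$. Let $Z$ be the union of the $Z_a$ over the positive divisors $a$ of $n$. We claim that
\begin{equation}\label{eqn:heavy}
\int_Y\Ex_{x'\in\cS_n(x)}\one_Z(x,x')w(x)w(x')\,dx\ll X^{-79}\rho^b\Theta .
\end{equation}

Fix $x$, $a$, and a heavy $\xi$, and extend $\xi$ to a positively oriented basis $(\xi,\xi')$ of $x$. The sublattices of index $n$ in which $a\xi$ is primitive are
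\[
\Z a\xi+\Z\big(j\xi+(n/a)\xi'\big),\qquad j\bmod a .
\]
After rescaling, these are $a$ equally spaced points on the closed horocycle of $a\xi/\sqrt n$. If this vector has length at most $T^6$, then the spacing $a|\xi|^2/n$ is at most $T^{12}/\sqrt n<1/T$. Since $E$ is thin, at most $X^{-80}a$ of the points lie in $E$.

Thus each $x$ is the first member of at most $X^{-79}a$ pairs in $Z_a$. The measure preserving map $(x,x')\mapsto(x',nx)$ sends $Z_a$ to $Z_{n/a}$. By the Cauchy--Schwarz inequality, $Z_a$ contributes at most
\[
X^{-79}\Big(\frac an\cdot\frac{n/a}n\Big)^{1/2}\|w\|_2^2\le X^{-79}n^{-1/2}\Theta
\]
to \eqref{eqn:heavy}. As $n^{-1/2}\le\rho^b$ and $n$ has $O(1)$ divisors, the claim follows.

\medskip\noindent\emph{Step 3: grouping the paths.}
By \eqref{eqn:height}, we can partition $E$ into $O(T^3)$ cells, each contained in $\Omega_{1/3}z$ for some $z\in E$. Fix $x\in E$ and one cell. For each allowed $x'$ in the cell, choose $\gamma\in\sqrt n\,\Omega_{1/3}$ with $\gamma z=x'\subset x$. In positively oriented reduced bases of $z$ and $x$, these $\gamma$ are distinct integer matrices of determinant $n$. Their entries are $O(T\sqrt n)$ by \eqref{eqn:height}.

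For $q\nmid n$, each $\gamma$ induces a bijection $N_q(z)\to N_q(x)$, which is its usual action on $\PP^1(\Z/q^\nu\Z)$. It sends $m'$ to the lattice $m$ with $m\cap x'=\gamma m'$. Let $u_q$ be the function $\one_{E'}$ on $N_q(x)$, and let $v_q$ be the function $\one_{\Omega_{1/3}E'}$ on $N_q(z)$. We give both finite sets their uniform probability measures. Since
\begin{equation}\label{eqn:sandwich}
\one_{E'}(\gamma m')\le v_q(m')\le\one_{\Omega E'}(\gamma m'),
\end{equation}
we have
\[
R(x,x')\le\frac1r\sum_{q\nmid n}\langle u_q,\gamma v_q\rangle,\qquad
\Ex u_q=\|u_q\|_2^2\le\alpha_q(x),\qquad\Ex v_q=\|v_q\|_2^2\le\alpha_q(x').
\]

From this set of matrices, repeatedly remove subsets of at least $\sqrt n\,T^{-6}$ matrices that all agree on some primitive vector. We call these subsets \emph{triangular}, and we continue until none is left. If fewer than $\sqrt n\,T^{-4}$ matrices remain, we discard them. Over all cells we discard $O(\sqrt n/T)$ endpoints for each $x$. Since $R(x,x')\le A\one_{E'}(x)$, they contribute $O(T^{-1}\rho^b\Theta)$ to \eqref{eqn:term}.

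Let $\Gamma$ be either a triangular subset or a remainder that was not discarded. We will show that, with $x'=\gamma z$ and an absolute constant $c>0$,
\begin{equation}\label{eqn:piece}
\sum_{\gamma\in\Gamma}R(x,x')\ll\sum_{\gamma\in\Gamma}\Big(\Ex_q\alpha_q(x)\alpha_q(x')+\big(X^{-c}+\one_Z(x,x')\big)w(x)w(x')\Big).
\end{equation}

\medskip\noindent\emph{Step 4: proof of \eqref{eqn:piece}.}
If $\Gamma$ is a remainder, then Lemma \ref{lem:matrices}(a) gives
\[
\Ex_{\gamma\in\Gamma}\langle u_q,\gamma v_q\rangle\le(\Ex u_q)(\Ex v_q)+X^{-c_0}\|u_q\|_2\|v_q\|_2
\]
for all but $O(X^{3/10})$ primes $q$. For the exceptional primes we use the bound $\|u_q\|_2\|v_q\|_2$. Now \eqref{eqn:piece} follows from \eqref{eqn:few}.

Suppose instead that $\Gamma$ is triangular. Then there are positively oriented bases $(\eta,\eta')$ of $z$ and $(\xi,\xi')$ of $x$, and positive integers $a,d$ with $ad=n$, such that the elements of $\Gamma$ are given by
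\[
\gamma_j\eta=a\xi,\qquad\gamma_j\eta'=j\xi+d\xi'\qquad(j\in J)
\]
for some set $J\subset\Z$. We have
\[
|j-j'|\,|\xi|\,|\eta|=\|\gamma_j-\gamma_{j'}\|\le\sqrt n/T .
\]
By \eqref{eqn:height}, both $|\xi|$ and $|\eta|$ are at least $T^{-1/2}$. So $J$ lies in an interval of length $\sqrt n$. Since $\#J\ge\sqrt n\,T^{-6}$, we also get $|\xi||\eta|\le2T^5$. Hence $|\xi|$ and $|a\xi|/\sqrt n$ are at most $T^6$.

Each $\gamma_j$ maps the points of $N_q(z)$ near $\eta$ onto the points of $N_q(x)$ near $\xi$. The other points are $[t\eta+\eta']$ and $[t\xi+\xi']$ with $t\in\Z/q^\nu\Z$, and on them $\gamma_j$ acts by $t\mapsto(at+j)/d$. By Fourier analysis modulo $q^\nu$ and Lemma \ref{lem:matrices}(b), these other points contribute at most
\[
2(\Ex u_q)(\Ex v_q)+X^{-1/10}\|u_q\|_2\|v_q\|_2
\]
to $\Ex_\gamma\langle u_q,\gamma v_q\rangle$, for all but $O(X^{3/10})$ primes $q$. This is acceptable by \eqref{eqn:few}, as before.

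By \eqref{eqn:sandwich} and the Cauchy--Schwarz inequality, the near points contribute at most $(\sigma_x(\xi)\sigma_{x'}(a\xi))^{1/2}$ to the bound for $R(x,x')$. This is always at most $w(x)w(x')$. It is at most $X^{-1/16}w(x)w(x')$ unless both vectors are heavy, in which case $(x,x')\in Z$. This proves \eqref{eqn:piece}.

\medskip\noindent\emph{Step 5: conclusion.}
Insert \eqref{eqn:piece} into \eqref{eqn:term} and average over $p_1,\dots,p_b$. Allowed paths stay in $S$, so the terms not involving $Z$ contribute
\[
\ll\Ex_q\langle B^b\alpha_q,\alpha_q\rangle+X^{-c}\langle B^bw,w\rangle\le(\rho+X^{-c})\rho^b\Theta
\]
by \eqref{eqn:lift} and \eqref{eqn:w}. The term involving $Z$ is bounded by \eqref{eqn:heavy}. This proves \eqref{eqn:ladder}, and with it the proposition. \qed

\section{Mass of Eigenforms}\label{sec:mass}

Let $f\in\mathcal H_k$, and write $f(z)=\sum_{n\ge1}a(n)n^{k/2-1/4}e^{2\pi inz}$. All implied constants in this section are independent of $k$ and $f$. For each odd prime $p$,
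\begin{equation}\label{eqn:hecke}
a(p^2n)+\Big(\frac{(-1)^kn}p\Big)\frac{a(n)}{\sqrt p}+a(n/p^2)=\lambda(p)a(n),
\end{equation}
where $a$ vanishes at non-integers. We have $|\lambda(p)|\le2$ by the Shimura correspondence \cite{Kohnen} and Deligne's theorem.

Write $f(z/4)=h_0(z)+h_1(z)$, where $h_0$ collects the terms with $n$ even and $h_1$ those with $n$ odd. Since $f$ lies in the plus space, $(h_0,h_1)$ transforms with weight $k+\frac12$ under $\SL_2(\Z)$, with unitary multipliers; see \cite{Kohnen} and \cite[\S5]{EZ}. Hence
\[
V(z):=\Big(\big|F(\tfrac z4)\big|^2+\big|F(\tfrac{z+2}4)\big|^2\Big)^{1/2}=\Big(2(y/4)^{k+1/2}\big(|h_0(z)|^2+|h_1(z)|^2\big)\Big)^{1/2}
\]
is $\SL_2(\Z)$-invariant. The map $z\mapsto4z$ induces a locally isometric orbifold covering $\mathcal X\to\SL_2(\Z)\backslash\HH$ of degree $6$. We have $|F(z)|\le V(4z)$. Also $\|V\|_2^2=2$, because translation by $\frac12$ normalizes $\Gamma_0(4)$.

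Replacing $n$ by $p^2n$ in \eqref{eqn:hecke} gives $a(n)=\lambda(p)a(p^2n)-a(p^4n)$. Equivalently,
\[
F(z)=\frac{\lambda(p)}p\sum_{j\bmod p^2}F\Big(\frac{z+j}{p^2}\Big)-\frac1{p^2}\sum_{j\bmod p^4}F\Big(\frac{z+j}{p^4}\Big).
\]
Apply this at $z/4$ and at $(z+2)/4$. Since $4j$ and $4j+2$ run over complete residue systems, the inequality
\begin{equation}\label{eqn:sub}
g(z)\ll\sum_{d\in\{p^2,p^4\}}\frac1{\sqrt d}\sum_{j\bmod d}g\Big(\frac{z+j}d\Big)
\end{equation}
holds for $g=V$. In terms of a lattice with positively oriented basis $(\xi,\xi')$, the points on the right are the sublattices $\Z d\xi+\Z(\xi'+j\xi)$. This description commutes with $\SL_2(\R)$. So by Minkowski's inequality, \eqref{eqn:sub} also holds for the rotation invariant function
\[
g:=V_{[1]},
\]
which is the meaning of $g$ from now on. These sublattices have cyclic quotient, so averaging over $p\in\cP$ gives
\begin{equation}\label{eqn:subA}
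g\ll XA^{(2)}g+X^2A^{(4)}g,
\end{equation}
where the superscript records the value of $\nu$.

Theorem \ref{thm:thin} and \eqref{eqn:subA} control the mass of sets that are sparse on every closed horocycle. The next two propositions deal with the cusp and with unions of closed horocycles. For a function $\phi$ on $\SL_2(\Z)\backslash\HH$, write $\phi_0(y)=\int_0^1\phi(u+iy)\,du$.

\begin{prop}\label{prop:cusp}
For $H\ge1$ we have $\int_{\hgt>H}V^2\ll H^{-1/6}$.
\end{prop}

\begin{prop}\label{prop:horo}
For $0<\delta\le1$ there is $c_2=c_2(\delta)>0$ with the following property. Let $\cD\subset(0,\infty)$ be a Borel set, and put $\cD^+=\{ye^u:y\in\cD,\ |u|<1/T\}$. Suppose that $\cD^+\subset(0,3T^{\delta/4}]$ and that $\tau:=\int_{\cD^+}y^{-2}dy\le T^{-\delta/2}$. Then for large $T$,
\[
\int_\cD g_0(y)\frac{dy}{y^2}\ll_\delta T^{-c_2}\tau^{1/2}.
\]
\end{prop}

We also use the following standard bound. If $\phi\in L^2(\SL_2(\Z)\backslash\HH)$ has mean $\overline\phi$, then
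\begin{equation}\label{eqn:constant}
\int_0^\infty|\phi_0(y)-\overline\phi|^2\frac{dy}{y^2}\ll\|\phi\|_2^2 .
\end{equation}
By unfolding, this is dual to the statement that the incomplete Eisenstein series attached to $\psi\in C_c^\infty(0,\infty)$ has variance $\ll\int|\psi|^2y^{-2}dy$. That statement follows from the spectral expansion of the series, because the scattering coefficient has modulus one on the critical line \cite[Chapter 7]{Iwaniec}.

\begin{proof}[Proof of Theorem \ref{thm:mass}]
We may assume that $\delta\le1$ and that $T$ is large in terms of $\delta$. Map $E$ to $\SL_2(\Z)\backslash\HH$ by $z\mapsto4z$, and lift the image to a rotation invariant subset of $Y$, which we again call $E$. The set $\Omega_{1/10}E$ projects into the $1/T$-neighborhood of the image, so $s(E)\ll T^{-\delta}$. It suffices to bound $\int_EV^2$. By Proposition \ref{prop:cusp} we may assume that $\hgt\le T^{\delta/4}$ on $E$.

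We have $\int_EV^2\le\int_{\Omega E}g^2$, and $g\ll T^{3/2}$ on $\Omega E$. The points with $g\le1$ contribute $O(T^{-\delta})$. It therefore suffices to prove that $h^2|E_h|\ll T^{-c}$ for each of the $O(\log T)$ nonempty sets
\[
E_h=\{x\in\Omega E:h<g(x)\le2h\},\qquad h=1,2,4,\dots .
\]
By \eqref{eqn:local} we have $V_{[3]}\gg h$ on $\Omega E_h$. Thus
\[
s(E_h)\ll\min(h^{-2},T^{-\delta}).
\]

Let $\theta=T^{-c_3}$, where $c_3=\min(c_2/2,\delta/8)$. Call a closed horocycle \emph{dense} if a proportion greater than $\theta$ of it lies in $\Omega E_h$. By rotation invariance this depends only on its height. Let $E_h'$ be the set of $x\in E_h$ for which $\Omega x$ meets a dense horocycle, and let $E_h''=E_h\setminus E_h'$.

By construction $\dens(E_h'')\le\theta$. Apply \eqref{eqn:subA} and Theorem \ref{thm:thin} with $X=\theta^{-1/100}$ and $L=\lceil100/c_3\rceil$. We get
\[
h|E_h''|\le\langle g,\one_{E_h''}\rangle\ll\sum_{\nu\in\{2,4\}}X^{\nu/2}\big\|A^{(\nu)}\one_{E_h''}\big\|_2\ll X^{-c}s(E_h)^{1/2}\ll X^{-c}h^{-1}.
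\]

Next, let $\cD$ be the set of numbers $ye^u$, where $y$ is the height of a dense horocycle and $|u|<3/T$. Every point of $E_h'$ lies on a closed horocycle with height in $\cD$, and $\cD^+\subset(0,3T^{\delta/4}]$. A closed horocycle with height in $\cD^+$ is the image of a dense one under an element of $\Omega_3$. So a proportion greater than $\theta$ of it lies in $\Omega_5E_h$. Since $|\Omega_5E_h|\le\theta/2$, we may apply \eqref{eqn:constant} to $\one_{\Omega_5E_h}$ to get $\tau\ll\theta^{-2}s(E_h)$. In particular $\tau\le T^{-\delta/2}$. Unfolding and Proposition \ref{prop:horo} now give
\[
h|E_h'|\le\int_{E_h'}g\ll\int_\cD g_0(y)\frac{dy}{y^2}\ll T^{-c_2}\theta^{-1}s(E_h)^{1/2}\ll T^{-c_2/2}h^{-1}.
\]
Adding the bounds for $E_h'$ and $E_h''$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
The spaces of cusp forms are finite dimensional, so we may assume that $k$ is large. Let $T=\sqrt k$ and $E=\{|F|>k^\delta\}$. In the disc model centered at a point $z$, the function $|F|^2$ is $(1-|\zeta|^2)^{k+1/2}$ times a subharmonic function of $\zeta$. Hence $|F(z)|^2$ is at most a constant times the mean of $|F|^2$ on the hyperbolic disc of radius $1/T$ about $z$.

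It follows that the mean of $|F|^2$ on the disc of radius $2/T$ about $z'$ is $\gg k^{2\delta}$ whenever $z'$ is within distance $1/T$ of $E$. This mean has integral $1$ over $z'\in\mathcal X$. So the $1/T$-neighborhood of $E$ has measure $O(k^{-2\delta})$, and Theorem \ref{thm:mass} gives $\mu_f(E)\ll_\delta k^{-c}$. For large $k$ we conclude that
\[
\frac12\le\int_{|F|\le k^\delta}|F|^2\,d\mu\le k^{2\delta(1-\beta)}M_f(\beta).
\]
Taking $\delta=\ve/2$ gives the lower bound. The upper bound is H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
The measures $\mu_f$ are tight by Proposition \ref{prop:cusp}, so any limit $\mu_\infty$ is a probability measure. Let $E$ have Hausdorff dimension less than $2-2\delta$, where $\delta>0$. For every $j_0$ we can cover $E$ by sets $U_j$ with $j\ge j_0$, where $U_j$ is a union of at most $2^{(2-2\delta)j}$ open discs of radius $2^{-j}$. For large $j_0$, Theorem \ref{thm:mass} with $T=2^j$ gives $\mu_f(U_j)\ll2^{-cj}$ uniformly in $f$. Since $U_j$ is open, the same bound holds for $\mu_\infty$. Thus $\mu_\infty(E)\ll2^{-cj_0}$, and we let $j_0\to\infty$.
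\end{proof}

\subsection*{Proof of Proposition \ref{prop:cusp}}
We adapt Soundararajan's argument against escape of mass \cite{Sound}. Fix an integer $n_0\ge1$ that is not divisible by the square of any odd prime. By \eqref{eqn:hecke}, we have $a(n_0m^2)=a(n_0)\kappa(m)$ for odd $m$, where $\kappa$ is the multiplicative function with
\[
\kappa(p)=\lambda(p)-\Big(\frac{(-1)^kn_0}p\Big)p^{-1/2},\qquad\kappa(p^{j+1})=\lambda(p)\kappa(p^j)-\kappa(p^{j-1})\quad(j\ge1).
\]
In particular $|\kappa(p^j)|\le2j+1$, and either $|\kappa(p)|\ge\frac14$ or $|\kappa(p^2)|\ge\frac12$. Let $S(Z)$ be the sum of $|\kappa(m)|^2$ over odd $m\le Z$. We claim that
\begin{equation}\label{eqn:growth}
y^{1/3}S(Z/y)\ll S(Z)\qquad(y\ge1,\ Z\ge1).
\end{equation}

Fix $Z$, choose $y\ge1$ to maximize the left side, and put $Z_0=Z/y$. We may assume that $y$ is large. By maximality, $S(Z_0/u)\le u^{-1/3}S(Z_0)$ for all $u\ge1$. Form $R\gg\sqrt y/\log y$ disjoint pairs $\{p,p'\}$ of primes in $(\sqrt y/2,\sqrt y]$. From each pair choose $d\in\{pp',p^2,p'^2\}$ with $|\kappa(d)|\asymp1$. The chosen numbers $d$ are pairwise coprime and lie in $(y/4,y]$.

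Pick an odd $m\le Z_0$ with probability $|\kappa(m)|^2/S(Z_0)$. Write $d\,\|\,m$ if $d\mid m$ and $(d,m/d)=1$. For each chosen $d$, the probability that $(d,m)>1$ is $O(y^{-1/6})$, and the probability that $d\,\|\,m$ is $O(y^{-1/3})$. By Markov's inequality, with probability at least $\frac12$ the number $m$ is coprime to at least half of the $d$ and satisfies $d\,\|\,m$ for only $O(Ry^{-1/3})$ of them.

For such $m$, and for $d$ coprime to $m$, we have $md\le Z$ and $|\kappa(md)|\gg|\kappa(m)|$. Each integer arises as such a product $md$ in $O(Ry^{-1/3})$ ways. Hence $RS(Z_0)\ll Ry^{-1/3}S(Z)$, which proves \eqref{eqn:growth}.

Multiplying by $|a(n_0)|^2$ and summing over $n_0$ gives
\[
\sum_{n\le u/H}|a(n)|^2\ll H^{-1/6}\sum_{n\le u}|a(n)|^2\qquad(u>0,\ H\ge1).
\]
By Parseval's identity there is a constant $C_k$ such that for all $H\ge1$,
\[
\int_{\hgt>H}V^2=C_k\int_0^\infty u^{k-3/2}e^{-\pi u}\sum_{n\le u/H}|a(n)|^2\,du .
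\]
The proposition follows on comparing this with the case $H=1$. \qed

\subsection*{Proof of Proposition \ref{prop:horo}}
In this proof, norms and inner products are taken with respect to $dy/y$ on $(0,\infty)$. Put $G(y)=y^{-1/2}g_0(y)$. Integrating \eqref{eqn:sub} along a horocycle gives
\begin{equation}\label{eqn:dilate}
G(y)\ll G(y/p^2)+G(y/p^4)
\end{equation}
for every odd prime $p$. By \eqref{eqn:constant}, we can write $G=\overline g\,y^{-1/2}+G_1$ with $\overline g\ll1$ and $\|G_1\|_2\ll1$.

Let $P=T^{\delta/20}$ and $\Phi(y)=y^{-1/2}\one_{\cD^+}(y)$, so that $\|\Phi\|_2^2=\tau$. Define
\[
\wt\Phi(y)=\frac T2\int_{-1/T}^{1/T}\Phi(ye^u)\,du,\qquad\Psi_\nu(y)=\frac1P\sum_{P<n\le2P}\wt\Phi(n^\nu y).
\]
Then $\wt\Phi(y)\gg y^{-1/2}$ on $\cD$. Average \eqref{eqn:dilate} over the primes in $(P,2P]$, and extend the sum to all integers by positivity. This gives
\[
\int_\cD g_0(y)\frac{dy}{y^2}\ll\langle G,\wt\Phi\rangle\ll\log P\sum_{\nu\in\{2,4\}}\langle G,\Psi_\nu\rangle\ll\log P\sum_{\nu\in\{2,4\}}\big(P^2\tau+\|\Psi_\nu\|_2\big).
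\]

Let $\widehat\Phi(t)=\int\Phi(y)y^{it}\,dy/y$. Plancherel's formula gives
\[
\|\Psi_\nu\|_2^2\ll\int_\R|\widehat\Phi(t)|^2\min\Big(1,\frac{T^2}{t^2}\Big)\Big|\frac1P\sum_{P<n\le2P}n^{-i\nu t}\Big|^2dt .
\]
By the Cauchy--Schwarz inequality, $|\widehat\Phi(t)|^2\le\tau\int_{\cD^+}dy/y\ll T^{\delta/4}\tau^2$. So the range $|t|\le P$ contributes $O(PT^{\delta/4}\tau^2)=O(T^{-\delta/5}\tau)$. For $P<|t|\le T^2$, van der Corput's estimates \cite[Chapter V]{Titchmarsh} show that the normalized sum over $n$ is $O(P^{-c})$ for some $c=c(\delta)>0$. This range therefore contributes $O(P^{-2c}\tau)$. The range $|t|>T^2$ contributes $O(T^{-2}\tau)$. Finally, $P^2\tau\le T^{-3\delta/20}\tau^{1/2}$. This proves the proposition, and completes the proofs of Theorems \ref{thm:moments}, \ref{thm:limits}, and \ref{thm:mass}. \qed

\end{document}
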